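# Quantum-classical correspondence component by component, and a lower bound on the localization length, in a periodic rippled billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenstates of the periodic rippled billiard in the unperturbed basis, for any ripple amplitude and Bloch wave number, without assuming ergodicity. Averaged over many more than $\sqrt\alpha$ levels around level $\alpha$, the squared components converge to the classical distribution in total variation, with no smoothing in the basis index. For a single eigenstate this convergence always fails. Almost every eigenstate is spread over at least of order $\alpha^{3/4}$ basis states, and eigenstates carried by fewer must concentrate on the horizontal trajectories or on the two vertical period-one orbits.

PACS: 05.45.Mt; 03.65.Sq

Keywords: quantum-classical correspondence, chaotic billiards, localization length.

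---

This Letter deals with the matrix $C^\alpha_l$ that expands the eigenstates of a nonintegrable billiard in those of an integrable one. The model is the periodic channel
$$0<y<f(x)=d+a\cos x,\qquad 0<a<d .$$
Following the approach of Ref. [1], Luna-Acosta, Méndez-Bermúdez and Izrailev [2,3] found numerically that the shape of the eigenfunctions (SEF) and the local density of states (LDOS) follow classical distributions. They also found large fluctuations, which they attributed to eigenstates that are localized or sparse inside the energy shell. Such fluctuations were later studied numerically and by random-wave arguments [4,5].

The rigorous results are of a coarser kind. The local Weyl law and quantum ergodicity [6,7] test eigenstates against fixed smooth observables, so they do not resolve individual components. Fractal exponents have been computed for a point scatterer [8], and bouncing-ball eigenfunctions have recently been constructed in stretched stadia [9]. We know of no power-law lower bound on the localization length in the unperturbed basis for a billiard of the present type.

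Below we prove that the correspondence fails component by component for every eigenstate (Theorem 1), and that averaging restores it (Theorem 2). The main result is Theorem 3, which bounds how sparse an eigenstate can be. Its analytic input is Sogge's $L^6$ estimate [10] in the general form due to Koch, Tataru and Zworski [11]. What is new is its use in action space, together with an exact determination of the trajectories on which its curvature hypothesis fails. Theorem 2 adapts Hörmander's short-time method [12]. The idea behind Theorem 1 is related to the rigidity of finitely valued sequences with a spectral gap [13].

We begin with the quantum description. Let $\Omega$ be one period of the channel, of area $2\pi d$. Let $H=-\Delta$, with Dirichlet walls and $\psi(x+2\pi,y)=e^{2\pi ik}\psi(x,y)$ for a fixed $k$. Its orthonormal eigenstates $\psi^\alpha$ have increasing energies $E^\alpha=\lambda_\alpha^2$, and Weyl's law [14] reads
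$$\#\{\alpha:\lambda_\alpha\le\lambda\}=\tfrac12 d\lambda^2+O(\lambda).\tag{1}$$
The effective Planck constant $h=1/\lambda$ is therefore of order $\alpha^{-1/2}$.

The substitution $v=y/f(x)$, $w=f^{1/2}\psi$ maps the channel unitarily onto the strip $0<v<1$. The unperturbed basis of Ref. [2] is
$$\phi_l=(\pi f)^{-1/2}\sin(m\pi v)\,e^{i(n+k)x},\qquad l=(m,n),\quad m\ge1,\quad n\in\mathbb Z,$$
ordered by $E^0_l=(n+k)^2+(m\pi/d)^2$. We set $C^\alpha_l=\langle\psi^\alpha,\phi_l\rangle$. The antiunitary map $\psi(x,y)\mapsto\overline{\psi(-x,y)}$ commutes with $H$ and fixes each $\phi_l$, so we may and do take all $C^\alpha_l$ real. For a simple level this only fixes a phase. The two usual localization lengths are
$$l_{\mathcal H}=2.08\exp\Big(-\sum_l|C^\alpha_l|^2\ln|C^\alpha_l|^2\Big),\qquad l_{ipr}=3\Big/\sum_l|C^\alpha_l|^4 .$$

In the classical description, write $p=(\xi,\eta)$ for the velocity and put $g=f'/f$. The momenta conjugate to $(x,v)$ are $I_1=\xi+yg\eta$ and $I_2=f\eta$, so that
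$$p(x,v,I)=(I_1-vgI_2,\ I_2/f).\tag{2}$$
The state $\phi_l$ sits at the point $P_l=h(n+k,\pi m)$ of action space. Under the normalized Liouville measure $\mu_L$ on $|p|=1$, the point $P=(I_1,|I_2|)$ has the probability density
$$W(P)=\frac1{4\pi^2d}\int_{-\pi}^{\pi}\!\int_{-1}^{1}\delta\big(|p(x,v,P)|-1\big)\,\mathrm dv\,\mathrm dx .\tag{3}$$
This density exists because the map to $I$ is a submersion wherever $f'\eta\ne0$. The classical SEF is the distribution of $E^0/E=P_1^2+P_2^2/d^2$ under $W$. We compare $|C^\alpha_l|^2$ with the finer quantity $W_l(h)$, the integral of $W$ over the cell
$$|P_1-h(n+k)|<h/2,\qquad \pi h(m-1)<P_2<\pi hm .$$

We shall use the semiclassical calculus [15], writing $\mathrm{Op}(b)$ for the quantization of a symbol $b$. Call a normalized $\psi$ in the domain of $H$ a *packet* if $\|(h^2H-1)\psi\|\le Kh$, with $K$ fixed. Eigenstates are packets with $h=1/\lambda_\alpha$.

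Extend $\psi$ by zero across the walls. Along a subsequence with $h\to0$ there is a measure $\mu$ such that $\langle\mathrm{Op}(b)\psi,\psi\rangle\to\int b\,\mathrm d\mu$ for all smooth compactly supported $b$. Its restriction $\mu^\circ$ to the points off the walls is carried by $|p|=1$. For exact eigenstates the following facts are known [6,16].

- **(M1)** $\mu$ is a probability measure on $\overline\Omega\times\{|p|=1\}$.
- **(M2)** It gives no weight to wall points at which $p$ is transversal to the wall.
- **(M3)** Its support is a union of generalized trajectories, made of straight flights, specular reflections and gliding along the walls.

Their proofs are local, so the Bloch phase plays no role. We also need a simple consequence of transport.

**Lemma.** *For packets, $\mu^\circ(Z)=0$ for every Borel set $Z$ in which each straight flight spends zero time.*

*Proof.* Let $b$ be supported off the walls, and write $z=(x,y)$. The expectation of $[h^2H-1,\mathrm{Op}(b)]$ gives $|\int p\cdot\nabla_zb\,\mathrm d\mu|\le K\sup|b|$. Take local coordinates $(t,\omega)$, where $t$ is the time along a flight, and a cutoff $\theta\ge0$. Then $\partial_t(\theta\mu)$ is a finite measure $\gamma$. Integration in $t$ gives $\theta\mu\le\mathrm dt\otimes\gamma'$, where $\gamma'$ is the $\omega$-marginal of $|\gamma|$. Fubini's theorem completes the proof. ∎

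We first compare individual eigenstates with the classical distribution.

**Theorem 1.** *There is $c=c(a,d,k)>0$ such that, for all sufficiently large $\alpha$,*
$$\sum_l\Big|\,|C^\alpha_l|^2-W_l(1/\lambda_\alpha)\Big|\ge c .$$

*Proof.* Suppose that the sum tends to zero along a sequence of eigenstates with measure $\mu$. The region $P_1>0$, $P_2>f(\pi/4)$ has positive classical weight, since it contains nearly vertical motion close to $x=0$. Choose a smooth $\beta\ge0$, compactly supported in this region, with $\int\beta^2W>0$. Put
$$X_l=\beta(P_l)C^\alpha_l,\qquad r_l=\beta(P_l)\sqrt{W_l},$$
and let $\sigma_l=\pm1$ be the sign of $C^\alpha_l$. Let $D$ be the forward difference in $n$.

Since $(\sqrt s-\sqrt t)^2\le|s-t|$, we have $\|X-\sigma r\|\to0$ in $\ell^2$. The same inequality and the continuity of translations in $L^1$ give $\|Dr\|\to0$. Every sequence of signs satisfies
$$|\sigma_{n+1}-2\sigma_n+\sigma_{n-1}|\ge|\sigma_{n+1}-\sigma_n| .$$
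It follows that
$$\|D^2X\|\ge\|DX\|-o(1).\tag{4}$$

Let $\nu$ be a limit of the $x$-marginal of $|\sum_lX_l\phi_l|^2$. Its total mass is $\int\beta^2W>0$. A shift in $n$ multiplies the function by $e^{-ix}$, so (4) becomes
$$\int16\sin^4(x/2)\,\mathrm d\nu\ge\int4\sin^2(x/2)\,\mathrm d\nu .\tag{5}$$

To locate $\nu$, let $w_0$ be $w$ extended by zero to the circle $v\in\mathbb R/2\mathbb Z$. The sine series of $w$ is the Fourier series of $w_0(x,v)-w_0(x,-v)$. The multiplier $B=\beta(hD_x,|hD_v|)$, where $D_x=-i\partial_x$ and $D_v=-i\partial_v$, commutes with $v\mapsto-v$. Hence, for every smooth real $\theta(x)$,
$$\int\theta^2\,\mathrm d\nu\le2\lim\|\theta Bw_0\|^2=2\int\theta(x)^2\beta(I_1,|I_2|)^2\,\mathrm d\mu .\tag{6}$$

By (M1), $|I_2|\le f(x)$ on the support of $\mu$. Thus (6) confines $\nu$ to $|x|\le\pi/4$. There $4\sin^2(x/2)\le2-\sqrt2<1$, so (5) forces $\nu$ to be concentrated at $x=0$.

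At $x=0$ we have $I_1=\xi$, so $\beta\ne0$ implies $\xi\eta\ne0$. The set $\{x=0,\ \xi\eta\ne0\}$ is $\mu$-null: off the walls by the Lemma, and on the walls by (M2). Now (6) gives $\nu=0$, a contradiction. ∎

Fluctuations of order one are therefore present in every eigenstate, however delocalized. They do not require localized or sparse states. The mechanism is that real components which vary slowly must become small when they change sign.

We turn to the averaged quantities. Put
$$J=\{\alpha:\lambda\le\lambda_\alpha\le\lambda+\Lambda\},\qquad \rho_l=\frac1{|J|}\sum_{\alpha\in J}|C^\alpha_l|^2 .$$
As a function of $l$, this is the averaged SEF. For fixed $l$, the number $|J|\rho_l$ is the weight that the LDOS of the single state $\phi_l$ gives to the window. One statement thus covers both quantities.

**Theorem 2.** *If $\lambda\to\infty$, $\Lambda\to\infty$ and $\Lambda/\lambda\to0$, then $\sum_l|\rho_l-W_l(1/\lambda)|\to0$.*

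By (1), the hypothesis says that $\sqrt\alpha\ll|J|\ll\alpha$.

*Proof.* Fix $\varepsilon>0$ and put $M=d\lambda\Lambda$. Choose a Schwartz function $\chi\ge0$ with compactly supported Fourier transform, such that $\int\chi=1$ and $\|\chi-1_{[0,1]}\|_1\le\varepsilon$. Set
$$F(t)=\chi\Big(\frac{t-\lambda}\Lambda\Big)+\chi\Big(\frac{-t-\lambda}\Lambda\Big),\qquad\Pi=F(\sqrt H)\ge0 .$$
Summation by parts in (1) shows that $|J|$ and $\operatorname{Tr}\Pi$ both equal $M(1+o(1))$, and that $\sum_\alpha|F(\lambda_\alpha)-1_J(\alpha)|\le M(\varepsilon+o(1))$. We may therefore replace $\rho_l$ by $\rho'_l=\langle\Pi\phi_l,\phi_l\rangle/M$, at a cost $\varepsilon+o(1)$ in $\ell^1$.

Choose finitely many disjoint closed rectangles off the walls, on which $f'\ne0$. Choose smooth functions $0\le\zeta_j\le1$ supported inside them, such that $\zeta=\sum_j\zeta_j$ satisfies $\int_\Omega(1-\zeta^2)\le\varepsilon|\Omega|$.

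The operator $\Pi$ is a superposition of the propagators $\cos(t\sqrt H)$ with $|t|=O(1/\Lambda)$. By finite propagation speed, for large $\Lambda$ it does not couple different rectangles, and on each of them it acts as the planar multiplier $F(\sqrt{-\Delta})$. Its diagonal kernel there is $(1+o(1))M/|\Omega|$. Hence
$$\operatorname{Tr}\big[(1-\zeta)\Pi(1-\zeta)\big]=\operatorname{Tr}\Pi-\operatorname{Tr}\big[(2\zeta-\zeta^2)\Pi\big]\le M(\varepsilon+o(1)).$$
Put $\rho^\zeta_l=\langle\Pi\zeta\phi_l,\zeta\phi_l\rangle/M$. The triangle inequality bounds $\sum_l(\sqrt{\rho'_l}-\sqrt{\rho_l^\zeta})^2$ by this trace divided by $M$. By Cauchy–Schwarz,
$$\sum_l|\rho'_l-\rho^\zeta_l|\le2\sqrt\varepsilon+o(1).$$

Now let $P=P_l$ range over a compact rectangle $\mathcal K\subset\{P_2>0\}$ with $\int_{\mathcal K}W\ge1-\varepsilon$. We have
$$\phi_l=-i(4\pi f)^{-1/2}\big(e^{i\Phi_+/h}-e^{i\Phi_-/h}\big),\qquad\Phi_\pm=P_1x\pm P_2\,y/f(x).$$
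The gradient $\nabla\Phi_\pm=p(x,v,P_1,\pm P_2)$ is injective on each rectangle, since its second component determines $x$ and its first then determines $y$. Its Jacobian is $-(P_2f'/f^2)^2\ne0$. The images of the two gradients lie in opposite half-planes.

Let $\mathcal F$ be the unitary semiclassical Fourier transform. Stationary phase gives, uniformly on $\mathcal K$,
$$|\mathcal F(\zeta_j\phi_l)(p)|^2=q_j(p)+O\big(h(1+|p|)^{-3}\big),$$
where $q_j$ is the smooth density obtained by pushing $\zeta_j^2\,\mathrm dx\,\mathrm dv/4\pi$ forward under both gradients. Since $h\Lambda\to0$, the function $F(|p|/h)/(h\Lambda)$ is an approximation to $\delta(|p|-1)$. Summing over $j$ and comparing with (3), we find
$$\rho^\zeta_l=\frac{h\Lambda}{M}\big(\pi d\,W^\zeta(P_l)+o(1)\big)=\pi h^2\,W^\zeta(P_l)+o(h^2).$$
Here $W^\zeta$ is the density of $P$ under $\zeta^2\mu_L$. It is continuous on $\mathcal K$, and $\|W-W^\zeta\|_1\le\varepsilon$.

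There are $O(h^{-2})$ points $P_l$ in $\mathcal K$, and each cell has area $\pi h^2$. Therefore $\sum_{P_l\in\mathcal K}|\rho_l-W_l|\le C\sqrt\varepsilon+o(1)$. Both distributions have total weight one, so the remaining terms obey a bound of the same form. Let $\varepsilon\to0$. ∎

We come now to the localized and sparse states. The energy shell contains of order $h^{-2}$ basis states. The question is how few of them can carry a fixed part of the norm. Denote by $\mathsf H=\{\eta=0\}$ the horizontal motions, and by $\mathsf V=\{\xi=0,\ \sin x=0\}$ the two vertical period-one orbits.

**Theorem 3.** *Consider a sequence of packets with $h\to0$, components $C_l$ and measure $\mu$. Let $S$ be a set of basis indices, which may depend on the packet.*

*(i) If $|S|=o(h^{-3/2})$, then $\ \limsup\sum_{l\in S}|C_l|^2\le1-\mu^\circ\big((\mathsf H\cup\mathsf V)^c\big)$.*

*(ii) If $|S|=o(h^{-1/2})$, then $\ \limsup\sum_{l\in S}|C_l|^2\le1-\mu^\circ(\mathsf H^c)$.*

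We use the following result [11, Sect. 5; 15, Ch. 10]. Let $u$ be bounded in $L^2(\mathbb R^2)$ and microlocalized in a fixed compact set. Let $q(Y,\Xi)$ be a real symbol such that, at each zero of $q$ in that set, the curve $\{\Xi:q(Y,\Xi)=0\}$ is regular and has nonzero curvature. Then
$$\|\mathrm{Op}(q)u\|_2=O(h)\quad\Longrightarrow\quad\|u\|_6=O(h^{-1/6}).\tag{7}$$

*Proof of Theorem 3.* Let $\mathcal E(x,v,I)=|p|^2/2$, with $p$ given by (2). We shall apply (7) with $I$ in the role of position. The relevant curves are then the level curves of $\mathcal E$ in the $(x,v)$ plane. They are regular and curved wherever
$$\kappa=\mathcal E_{xx}\mathcal E_v^2-2\mathcal E_{xv}\mathcal E_x\mathcal E_v+\mathcal E_{vv}\mathcal E_x^2\ne0 .$$
Differentiation at fixed $I$ gives
$$\mathcal E_v=-fg\xi\eta,\qquad\mathcal E_x=-\eta(yg'\xi+g\eta),\qquad\mathcal E_{vv}=f^2g^2\eta^2,$$
$$\mathcal E_{xv}=fg'\eta(yg\eta-\xi),\qquad\mathcal E_{xx}=-yg''\xi\eta+(y^2g'^2+2g^2-g')\eta^2 .$$
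On substitution, the terms containing $y^2\xi^2\eta$ and $y\xi\eta^2$ cancel, leaving
$$\kappa=f^2g\,\eta^3\Big[y\,\xi^3(2g'^2-gg'')+g(2g^2+g')\,\xi^2\eta+g^3\eta^3\Big].\tag{8}$$

On a flight with $\xi\eta\ne0$ we have $y=y_0+x\eta/\xi$. The bracket in (8) then has the form $A_0(x)+xA_1(x)$, with $A_0$ and $A_1$ periodic and analytic on $\mathbb R$. Moreover
$$A_1(0)=2\xi^2\eta\,g'(0)^2\ne0 .$$
The bracket is thus unbounded along $x\in2\pi\mathbb Z$, so it is not identically zero, and its zeros are isolated. So are those of $g$. On a vertical flight, $\kappa=f^2g^4\eta^6$, which vanishes only if $\sin x=0$.

Let $U_1$ be the open set of points off the walls where $\kappa\ne0$. The Lemma now gives
$$\mu(U_1)=\mu^\circ\big((\mathsf H\cup\mathsf V)^c\big).\tag{9}$$

Let $b$ be smooth and compactly supported in $U_1$. By a partition of unity, we may suppose that $w_b=\mathrm{Op}(b)w$ is supported in a small rectangle, and regard it as a function on $\mathbb R^2$. In the flattened coordinates $h^2H$ has principal symbol $2\mathcal E$. Commuting it with $\mathrm{Op}(b)$ gives
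$$\|\mathrm{Op}(\mathcal E-\tfrac12)w_b\|_2=O(h).$$
The Fourier transform $\mathcal F$ exchanges $(x,v)$ and $I$, up to a sign. Hence (7) gives $\|\mathcal Fw_b\|_6^6=O(h^{-1})$.

Because $w_b$ has fixed compact support, $\mathcal Fw_b$ equals its convolution with $h^{-2}\Theta(\cdot/h)$ for a fixed Schwartz function $\Theta$. Hölder's inequality therefore bounds its samples:
$$\sum_{m,n\in\mathbb Z}\big|\mathcal Fw_b\big(h(n+k),\pi hm\big)\big|^6\le Ch^{-2}\|\mathcal Fw_b\|_6^6=O(h^{-3}).$$
In modulus, the component $C_l(w_b)$ is $\sqrt\pi\,h$ times the difference of the samples at $\pm m$. Thus $\sum_l|C_l(w_b)|^6=O(h^3)$. A second use of Hölder's inequality gives
$$\sum_{l\in S}|C_l(w_b)|^2\le C_b\,|S|^{2/3}h,\tag{10}$$
uniformly over packets with a given $K$.

Under the hypothesis of (i), the right side of (10) tends to zero. For $0\le b\le1$, the remainder satisfies
$$\|w-w_b\|^2\to1-\int(2b-b^2)\,\mathrm d\mu .$$
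Letting $b$ increase to the indicator of $U_1$ and using (9) proves (i).

For (ii) we must also treat the vertical orbits. Here we transform in $x$ only, so that $(I_1,v)$ plays the role of position and the relevant curves lie in the $(x,I_2)$ plane. On $\mathsf V$,
$$\mathcal E_x=0,\qquad\mathcal E_{I_2}=\eta/f\ne0,\qquad\mathcal E_{xx}=\eta^2g'(y^2g'-1).$$
Since $g'\ne0$ at $x=0$ and $x=\pi$, the curvature vanishes at no more than one height on each orbit. By the Lemma, these exceptional points have no weight.

Let $U_2$ be a neighbourhood of the other points of $\mathsf V$, off the walls, in which the curvature condition holds. For $b$ supported in $U_2$, Eq. (7) applies to the partial transform $\tilde w_b(I_1,v)$. The Fourier coefficients of $w_b$ in $x$ are $c_n(v)=h^{1/2}\tilde w_b(h(n+k),v)$. Sampling in one variable gives
$$\sum_n\int_0^1|c_n|^6\,\mathrm dv\le Ch^3\cdot h^{-1}\|\tilde w_b\|_6^6=O(h).$$
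At most $|S|$ values of $n$ occur in $S$. Parseval's identity in $v$ and Hölder's inequality then yield
$$\sum_{l\in S}|C_l(w_b)|^2\le C_b\,|S|^{2/3}h^{1/3}.\tag{11}$$
A symbol supported in $U_1\cup U_2$ splits into two parts, covered by (10) and (11). Since $\mu(U_1\cup U_2)\ge\mu^\circ(\mathsf H^c)$, we conclude as before. ∎

Neither exponent can be raised in the class of packets. Take Cartesian coordinates $(s,t)$ along and across a segment off the walls, and consider the beam
$$\psi=h^{-1/4}e^{is/h}A(s)\,\tilde A(t/\sqrt h),$$
with $A$ and $\tilde A$ smooth, compactly supported and normalized. This is a packet, and its measure lies on the segment. The operators $t$, $hD_t$ and $hD_s-1$ are all $O(\sqrt h)$ on $\psi$. The same therefore holds for any symbol that vanishes on the segment in phase space.

If the segment is oblique and $f'\ne0$ on it, then $I_2=f\eta$ is strictly monotone along it, so $I_1=G(I_2)$ there for a smooth $G$. Hence $\|(hD_x-G(hD_v))w\|=O(\sqrt h)$. By Chebyshev's inequality, a weight $1-\varepsilon$ lies in a strip of width $O_\varepsilon(\sqrt h)$ and bounded length, which contains $O_\varepsilon(h^{-3/2})$ basis states. Yet the right side in (i) is zero.

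For an upward vertical segment at $x_0=0$ or $\pi$, one has $\|hD_xw\|=O(\sqrt h)$ and $\|(hD_v-f(x_0))w\|=O(h)$. Then $O_\varepsilon(h^{-1/2})$ states suffice, while the right side in (ii) is zero.

For exact eigenstates, Theorem 3 has two consequences. The first concerns typical states.

**Corollary 1.** *If $s_N=o(N^{3/4})$, then*
$$\frac1N\sum_{\alpha\le N}\ \max_{|S|\le s_N}\ \sum_{l\in S}|C^\alpha_l|^2\longrightarrow0 .\tag{12}$$
*In particular, all but $o(N)$ of the first $N$ eigenstates satisfy*
$$l_{\mathcal H}\ge N^{3/4-o(1)},\qquad l_{ipr}\to\infty .$$
*The same two conclusions hold for the LDOS of all but $o(N)$ of the first $N$ basis states.*

*Proof.* By (8), $\mu_L(U_1)=1$. Choose $b$ supported in $U_1$ with $\int(1-b)^2\,\mathrm d\mu_L\le\varepsilon$. The local Weyl law [6,7] states that the mean of $\|w^\alpha-w^\alpha_b\|^2$ over $\alpha\le N$ tends to this integral. The mean of the right side of (10) is $O(s_N^{2/3}N^{-1/2})\to0$. This proves (12).

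Take $s_N=N^{3/4}/\ln N$, and call an entry large if $|C^\alpha_l|^2>1/s_N$. A row has at most $s_N$ large entries. By (12), they have total weight $o(1)$ in all but $o(N)$ of the first $N$ rows. In such a row the largest entry tends to zero, so $l_{ipr}\to\infty$. The entries that are not large contribute at least $(1-o(1))\ln s_N$ to the entropy.

For the columns, note that $\|\nabla\phi_l\|^2\le CE^0_l=O(N)$ for $l\le N$. By (1) and Markov's inequality, each such column has weight $O(1/L)$ in the rows $\alpha>LN$. For fixed $L$, the large entries in the rows $\alpha\le LN$ have total weight $o(N)$. Letting $L\to\infty$, the large entries in the first $N$ columns have total weight $o(N)$, and the argument for rows applies. ∎

The roughly 15 percent of strongly localized states reported in Ref. [2] near $\alpha=2000$ must therefore dwindle to zero at high energy. The second consequence identifies the exceptions.

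**Corollary 2.** *Suppose a sequence of eigenstates has weight tending to one on $o(\alpha^{3/4})$ basis states. Then each of its measures $\mu$ is supported on the corridor $\{\eta=0,\ 0\le y\le d-a\}$ and the two vertical period-one orbits. If $o(\alpha^{1/4})$ basis states suffice, it is supported on the corridor alone.*

*Proof.* By Theorem 3, $\mu^\circ$ is supported in $\mathsf H\cup\mathsf V$. By (M3), every flight of every trajectory in the support of $\mu$ lies in this set.

A trajectory gliding along the upper wall reaches an inflection point and leaves it on a flight of slope $\pm a$. A horizontal flight with $d-a<y<d+a$ meets a slanted part of the wall and is reflected into a flight outside $\mathsf H\cup\mathsf V$. Both are excluded, and only the corridor and $\mathsf V$ remain. In the second case, part (ii) excludes $\mathsf V$ as well. ∎

These three families of trajectories have $E^0/E=1$ and $E^0/E=(1\pm a/d)^2$. They are exactly the ones to which Refs. [2,3] ascribe the three peaks of the SEF.

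To summarize, the classical distribution gives the averaged SEF and LDOS of the rippled billiard component by component, once the window holds many more than $\sqrt\alpha$ levels. It never does so for one eigenstate. Almost all eigenstates have $l_{\mathcal H}\ge\alpha^{3/4-o(1)}$, and those carried by $o(\alpha^{3/4})$ basis states are confined to three explicit families of trajectories. No property of the long-time classical motion was assumed.

Three questions remain open. We have not treated windows of intermediate size, from two levels up to order $\sqrt\alpha$. The exponents $3/4$ and $1/4$ are shown to be optimal for packets, but not for exact eigenstates. Finally, random-wave arguments predict the exponent $1$ for typical chaotic states, and the optimality for packets shows that proving this will require more than short-time information.
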